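\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\ket}[1]{\lvert #1\rangle}

\title{\textsc{Ironing out immersed regions}\\[2mm]
\large The strong isomorphism conjecture in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A state satisfying the entanglement bootstrap axioms attaches an information convex set to every region immersed in its background. Shi's strong isomorphism conjecture predicts that this set does not depend on the immersion. We prove the conjecture in dimensions two and three, with no assumption on the anyons or on the existence of a gapped boundary. The key is to let the region fold, with a canonical purification along each crease. In higher dimensions, we show that the set depends at most on the stable framing. As an application, the figure-8 annulus always carries an Abelian sector.
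\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection*{Information convex sets of a gapped ground state}

The entanglement bootstrap of Shi--Kato--Kim \cite{SKK} extracts the topological data of a gapped phase from a single state $\psi$ of a spin system on $\R^n$ or $S^n$. The state is subject to two axioms, which are imposed on balls of a fixed size and then propagate to larger balls:
\begin{itemize}
\item[\textbf{A0}] The core of a ball is uncorrelated with the exterior of the ball.
\item[\textbf{A1}] The core can be recovered from one half of the shell that surrounds it.
\end{itemize}
The \emph{information convex set} $\Sigma(\Omega)$ of a region $\Omega$ consists of the states on $\Omega$ which extend to a slightly bigger region, on which they are locally indistinguishable from $\psi$. For a planar annulus, its extreme points are the anyon types, and their entropy differences give the quantum dimensions. For a disc with holes, one finds the fusion spaces.

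\medskip

Since the definition is local, $\Omega$ only needs to be \emph{immersed} in the background. This is how Huang, McGreevy and Shi \cite{HMS,SHM} reach closed manifolds, in the spirit of Hastings' use of Kirby's torus trick \cite{Has}. The \emph{isomorphism theorem} of \cite{SKK,HMS} says that $\Sigma(\Omega)$ is invariant under regular homotopy. Regular homotopy classes of immersions in $\R^n$ correspond to framings, so $\Sigma$ is \emph{a priori} an invariant of framed manifolds.

\subsection*{The strong isomorphism conjecture}

Bosonic phases are expected to be described by oriented field theories, so the framing should not matter. Shi \cite{Shi} formulated this as the \emph{strong isomorphism conjecture}: homeomorphic regions immersed in $S^n$ have isomorphic information convex sets. The difficulty is that $\psi$ is not assumed to have any symmetry, while the elementary deformations provided by the axioms never change the framing.

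\medskip

The first test is an annulus immersed in $S^2$ as a figure-8, which cannot be deformed into an embedded annulus. Shi reduced the two-dimensional conjecture to the existence of an Abelian sector on the figure-8, and proved this when all anyons are Abelian. Among related results, Kim--Ranard \cite{KR} identify planar states admitting a gapped boundary with string-nets, and Kim--Kitaev--Ranard \cite{KKR} prove the isomorphism theorem under axioms that are stable under circuits. For invertible states, Kitaev \cite{Kit} described a construction on normally framed manifolds. We know of no earlier proof of the conjecture for general states, in any dimension $n\geq2$.

\subsection*{Main results and organization of the paper}

Our main result is Theorem \ref{thm:main}, stated and proven in Section \ref{sect:main}. It establishes the conjecture for $n=2$ and $n=3$, orientation-reversing homeomorphisms included. The isomorphisms are given by quantum channels and preserve entropy differences. For $n\geq4$ we obtain the conjecture under a cohomological hypothesis on $\Omega$, and we do not settle it in general.

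The theorem is a consequence of a more flexible statement, Theorem \ref{thm:stable}, valid in every dimension. We replace immersions by \emph{fold maps}, put the complex conjugate state on the reversed sheets, and glue the sheets by canonical purification. Folds can then be moved by local isometries, and Gromov's $h$-principle shows that only the stable framing matters. Finally, we create a pair of parallel folds along an arbitrary hypersurface, which changes the spin structure.

Several ingredients are known. Canonical purification as gluing to a mirror image appears in \cite{DF}, and Huang--Sang--Wang--Zou \cite{HSWZ} relate canonical purifications by dilated Petz maps. Extension channels that discard part of their input are the basic notion of \cite{KKR}. The link between fold maps and stable framings goes back to Eliashberg \cite{Eli} and Ando \cite{And}.

\medskip

Section \ref{sect:app} contains two applications. We show that the figure-8 annulus always has an Abelian sector, and that mirror images have isomorphic information convex sets in every dimension.

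\medskip

Appendix \ref{app:lattice} derives the large scale form of the axioms that we use from the usual lattice axioms. Appendix \ref{app:conj} deals with complex conjugation.

\section{Immersed regions at large scale}\label{sect:main}

Fix $n\geq2$. The \emph{background} is either $S^n=\R^n\cup\{\infty\}$ or $\R^n$. We write $XY$ for a disjoint union, $S$ for the von Neumann entropy and $I$ for the (conditional) mutual information. By strong subadditivity and the chain rule, an equality $I(X:X'\mid Y)=0$ persists when parts of $X$ or $X'$ are discarded or moved into $Y$. We use this freely.

\begin{defn}
A \emph{test ball} is a smoothly embedded copy $U$ of $\{|x|\leq2\}\subset\R^n$. Its \emph{core} is $C=\{|x|\leq1\}$. The hyperplane $x_n=0$ cuts the shell $U\setminus C$ into two halves $B$ and $D$, the cut itself being assigned to either one of them.
\end{defn}

\begin{defn}\label{defn:ref}
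A \emph{reference state} consists, for each $k\geq1$, of a finite set of sites $\Lambda_k\subset S^n$, finite-dimensional Hilbert spaces $\Hs_x$ for $x\in\Lambda_k$, and a unit vector $\psi\in\bigotimes_x\Hs_x$. We require that every test ball in the background satisfies, for $k$ large enough,
\[
\textbf{A0}\colon\ I(C:U^c)=0,\qquad\qquad \textbf{A1}\colon\ I(C:U^c\mid B)=0 .
\]
For $X\subset S^n$, we denote by $\Hs_X$ the Hilbert space of the sites in $X$ and by $\rho_X$ the marginal of $\psi$.
\end{defn}

As $\psi$ is pure, \textbf{A1} is the usual condition
\[
\Delta(B,C,D):=S(BC)+S(CD)-S(B)-S(D)=0 .
\]
The parameter $k$ is the size of the regions in lattice units. It makes precise the customary requirement that there be enough room to deform them; see Appendix \ref{app:lattice}. \emph{All geometric data below are chosen independently of $k$, and all statements about states are made for $k$ large enough.} Each argument involves finitely many test balls, so we drop $k$ from the notation.

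\begin{defn}
A \emph{region} is a compact connected smooth $n$-manifold $\Omega$ with non-empty boundary. Let $M$ be $\Omega$ with an open outer collar attached, and let $f$ be an immersion of $M$ in the background. Pull back the sites and their Hilbert spaces along $f$.
\begin{itemize}
\item Cover $\Omega$ by finitely many small open balls of $M$. The \emph{information convex set} $\Sigma(\Omega,f)$ is the set of restrictions to $\Omega$ of those states on the union of the balls that agree with $\rho$ on each ball.
\item An \emph{isomorphism} of information convex sets is a bijection $\Phi$ such that $\Phi$ and $\Phi^{-1}$ are restrictions of quantum channels, and $S(\Phi\omega)-S(\omega)$ is independent of $\omega$.
\end{itemize}
\end{defn}

The choice of the cover is irrelevant, by Proposition \ref{prop:collapse} below.

\begin{thm}\label{thm:main}
Let $\Omega$ be a region of dimension $2$ or $3$. For any reference state and any two immersions $f_0$ and $f_1$, there is an isomorphism
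\[
\Sigma(\Omega,f_0)\cong\Sigma(\Omega,f_1).
\]
The same holds in every dimension if $H^i(\Omega;\pi_i\SO)=0$ for all $i\geq3$.
\end{thm}

Homeomorphic manifolds of dimension at most $3$ are diffeomorphic, so the first assertion is the strong isomorphism conjecture for $n=2,3$. We will deduce the theorem from a statement about a larger class of maps.

\begin{defn}
Orient $M$ by a volume form, and let $Jf$ be the Jacobian of a smooth map $f\colon M\to\R^n$. We call $f$ a \emph{fold map} if
\[
\theta(f):=(df,\,dJf)\colon TM\longrightarrow\R^{n+1}
\]
is fibrewise injective. Equivalently, $f$ has the normal form $(x_1,\dots,x_{n-1},x_n^2)$ at each critical point. The homotopy class of the monomorphism $\theta(f)$ is the \emph{stable framing} of $f$.
\end{defn}

\begin{defn}
Let $f\colon M\to\R^n$ be an immersion and $N\subset M$ a properly embedded hypersurface, possibly empty or one-sided. Use tubular coordinates $(y,t)$, with $y\in N$ and $t$ defined up to sign. For small $a>0$, let $p$ be an odd function such that $p(t)=t$ for $|t|\geq3a$, with exactly two critical points, both non-degenerate, and with critical values $\pm a$. The \emph{pleat} of $f$ along $N$ is the fold map $f^N(y,t)=f(y,p(t))$, extended by $f$ away from $N$.
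\end{defn}

\begin{thm}\label{thm:stable}
Let $n\geq2$, let $f_0,f_1\colon M\to\R^n$ be immersions, and orient $M$ by $f_0$. If $f_0^N$ and $f_1$ have the same stable framing for some $N$, then $\Sigma(\Omega,f_0)\cong\Sigma(\Omega,f_1)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The region $\Omega$ is a regular neighbourhood of a polyhedron of dimension at most $n-1$. By the ordinary isomorphism theorem (Remark \ref{rem:ordinary}), we may shrink $\Omega$ towards this polyhedron. We can thus assume that both immersions land in $\R^n$.

A monomorphism $TM\to\R^{n+1}$ amounts, up to homotopy, to an oriented trivialization of $TM\oplus\R$. Hence $\theta(f_0)$ and $\theta(f_1)$ differ by a map $M\to\SO(n+1)$. Its effect on $\pi_1$ is a class in $H^1(M;\Z/2)$, and we take $N$ dual to this class.

Along a tubular fibre, $\theta(f_0^N)$ is homotopic to $\theta(f_0)$ rotated, in the plane spanned by $df_0(\partial_t)$ and $e_{n+1}$, by the argument of $(p',p'')$. The curve $(p',p'')$ winds once around the origin. Therefore the difference between $\theta(f_0^N)$ and $\theta(f_1)$ is trivial on $\pi_1$, and lifts to the $2$-connected group $\mathsf{Spin}(n+1)$. The obstructions to a null-homotopy lie in $H^i(\Omega;\pi_i\SO(n+1))$ for $3\leq i\leq n-1$. There are none if $n\leq3$. In general these homotopy groups are stable, so the obstructions vanish by hypothesis. Theorem \ref{thm:stable} applies.
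\end{proof}

The rest of this section proves Theorem \ref{thm:stable}. After some algebra (Subsection \ref{ss:petz}), we define states on folded manifolds (Subsection \ref{ss:folded}) and a substitute for their entropy (Subsection \ref{ss:plug}). We then show that homotopies and pleats preserve both (Subsection \ref{ss:moves}).

\subsection{Petz isometries}\label{ss:petz}

For $Y\subset S^n$, let $\ket{Y}\in\Hs_Y\otimes\overline{\Hs}_Y$ be the \emph{canonical purification} of $\rho_Y$, that is, the operator $\rho_Y^{1/2}$ viewed as a vector. For $W$ disjoint from $Y$, define
\[
V_{Y,W}\colon\Hs_Y\longrightarrow\Hs_{YW}\otimes\overline{\Hs}_W,\qquad
\xi\longmapsto\sum_w\rho_{YW}^{1/2}\big(\rho_Y^{-1/2}\xi\otimes w\big)\otimes\overline{w}.
\]
Here $w$ runs over an orthonormal basis of $\Hs_W$, and inverses are taken on supports. This is a partial isometry with initial space the support of $\rho_Y$, and it dilates the Petz recovery map \cite{Petz}. Directly from the definition,
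\begin{equation}\label{eq:compose}
V_{Y,W}\ket{Y}=\ket{YW},\qquad\qquad V_{YW,W'}\,V_{Y,W}=V_{Y,WW'} .
\end{equation}
When a partial isometry is used as a channel, we complete it arbitrarily outside its initial space.

\begin{lem}\label{lem:markov}
If $Y_0\subset Y$ and $I(W:Y\setminus Y_0\mid Y_0)=0$, then $V_{Y,W}=V_{Y_0,W}\otimes\mathrm{id}$ on the support of $\rho_Y$.
\end{lem}
\begin{proof}
By the structure theorem for quantum Markov chains \cite{HJPW}, we have $\Hs_{Y_0}=\bigoplus_jL_j\otimes R_j$ and $\rho_{YW}=\bigoplus_jp_j\,\alpha_j\otimes\beta_j$, for states $\alpha_j$ on $\Hs_{Y\setminus Y_0}\otimes L_j$ and $\beta_j$ on $R_j\otimes\Hs_W$. Computing in each block gives $\rho_{YW}^{1/2}=\rho_{Y_0W}^{1/2}\,\rho_{Y_0}^{-1/2}\,\rho_Y^{1/2}$.
\end{proof}

\begin{defn}
An inclusion $Y\subset Y'$ is a \emph{sweep supported in} $Z$ if there are a chain $Y=Y_0\subset\dots\subset Y_m=Y'$ and test balls $U_i\subset Z$ such that
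\[
Y_i\setminus Y_{i-1}\subset C_i\qquad\text{and}\qquad Y_{i-1}\cap(U_i\setminus C_i)=B_i .
\]
\end{defn}

For instance, $\{t>\beta\}\subset\{t>\beta'\}$ is a sweep if $\beta\geq\beta'$ are smooth functions of the other coordinates that agree outside a compact set. Moving the graph by small bumps shows that this sweep is supported in any neighbourhood of the closure of the difference.

\begin{lem}\label{lem:sweep}
Let $Y\subset Y'$ be a sweep supported in $Z$, and $W=Y'\setminus Y$.
\begin{itemize}
\item[(a)] We have $I(W:Z^c\mid Y\cap Z)=0$, and a channel acting on $Y\cap Z$ takes $\rho_{Y\cup Z^c}$ to $\rho_{Y'\cup Z^c}$.
\item[(b)] On the support of $\rho_Y$, the map $V_{Y,W}$ agrees with $V_{Y\cap Z,W}$.
\item[(c)] The vectors $\ket{Y}$ and $\ket{Y'}$ have the same marginal on $\Hs_Y\otimes\overline{\Hs}_{Y\setminus Z}$.
\end{itemize}
\end{lem}
\begin{proof}
Axiom \textbf{A1} for $U_i$ implies $I(Y_i\setminus Y_{i-1}:Z^c\mid Y_{i-1}\cap Z)=0$. Summing over $i$ gives the first claim. Lemma \ref{lem:markov} and \eqref{eq:compose} give the rest of (a), and (b). So $\ket{Y'}$ is obtained from $\ket{Y}$ by acting on $\Hs_{Y\cap Z}$. Both vectors are invariant under conjugating and exchanging the two factors. Hence $\ket{Y'}$ is also obtained by acting on $\overline{\Hs}_{Y\cap Z}$, which proves (c).
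\end{proof}

\begin{lem}\label{lem:germ}
Let $U$ be a test ball and assume $Y\cap(U\setminus C)=B$. The marginal of $\ket{Y}$ on the two copies of $Y\cap C$ depends only on $Y\cap U$.
\end{lem}
\begin{proof}
We have $I(Y\setminus U:Y\cap C\mid B)=0$, so $\ket{Y}=V_{B,Y\setminus U}\ket{Y\cap U}$.
\end{proof}

The next symmetry will let us pleat along one-sided hypersurfaces.

\begin{lem}\label{lem:sym}
Let $S^n=Y_-\sqcup A\sqcup Y_+$. In $\Hs_{Y_-A}\otimes\overline{\Hs}_A\otimes\Hs_{AY_+}$, we have
\[
V_{Y_-,A}\,\psi=V_{Y_+,A}\,\psi=:\Pi(Y_-,A,Y_+),
\]
where on each side the newly created copy of $\Hs_A$ is the one next to $Y_\mp$, respectively. For either sign, $\Pi$ and $\ket{Y_\pm A}$ have the same marginal on $\Hs_{Y_\pm A}\otimes\overline{\Hs}_A$.
\end{lem}
\begin{proof}
A Schmidt decomposition $\psi=\sum_i\sqrt{\lambda_i}\,e_i\otimes e_i'\in\Hs_X\otimes\Hs_{X^c}$ defines a partial isometry $J_X\colon\overline{\Hs}_X\to\Hs_{X^c}$ by $\overline{e}_i\mapsto e_i'$. It satisfies $J_X\ket{X}=\psi$ and $J_X\overline{\psi}=\ket{X^c}$. Therefore
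\[
V_{Y_-,A}\,\psi=J_{Y_-}V_{Y_-,A}\ket{Y_-}=J_{Y_-}\ket{Y_-A}=(J_{Y_-}\otimes J_{Y_+})\,\overline{\psi}.
\]
The last expression is symmetric in $Y_-$ and $Y_+$. The one before it gives the marginal.
\end{proof}

\subsection{States on folded manifolds}\label{ss:folded}

Let $f$ be a fold map and $F\subset M$ its critical hypersurface. The \emph{sites} of $f$ are the regular points $x$ such that $f(x)$ is a site. They carry $\Hs_{f(x)}$ if $Jf(x)>0$, and $\overline{\Hs}_{f(x)}$ if $Jf(x)<0$.

The \emph{model} at a regular point is $\psi$ or $\overline{\psi}$, according to the sign of $Jf$. Near a point $x\in F$, the map $f$ covers one open side of $f(F)$ twice. The model at $x$ is $\ket{Y}$, for any $Y\subset S^n$ that coincides with this side near $f(x)$. By Lemma \ref{lem:germ}, its marginal near $x$ does not depend on $Y$. On each sheet it agrees with the regular model.

\begin{defn}
Let $K\subset M$ be compact. A family $\F$ of states on a neighbourhood of $K$ is \emph{admissible near} $K$ if each point of $K$ has a neighbourhood on which all members of $\F$ agree with the model.
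\end{defn}

Here $\F$ is a set of states for each $k$, and the neighbourhoods depend neither on $k$ nor on the member. All statements about admissible states are meant uniformly over admissible families.

\begin{rem}\label{rem:transfer}
If $\omega$ agrees with a model on a set $Z$, then $\omega$ is obtained from the model by a channel acting outside $Z$, by uniqueness of purifications. Hence a recovery channel supported in $Z$ works for $\omega$ as soon as it works for the model with all the systems outside $Z$ retained. The same goes for the vanishing in Lemma \ref{lem:sweep}(a).
\end{rem}

A \emph{polyhedron} is a finite subcomplex of a smooth triangulation of $M$. We write $K\searrow K'$ if $K$ collapses onto $K'$ after subdivision. We use the standard facts on collapses and regular neighbourhoods from \cite{RS}, and on smooth triangulations from \cite{Mun}.

\begin{prop}\label{prop:collapse}
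Let $K\searrow K'$, and let $Z$ be a neighbourhood of the closure of $K\setminus K'$.
\begin{itemize}
\item[(a)] Let $\F$ be admissible near $K$ and let $O$ be a neighbourhood of $K'$ in its domain. There are a neighbourhood $O'$ of $K$ and a channel supported in $Z$ that takes $\omega_O$ to $\omega_{O'}$ for all $\omega\in\F$.
\item[(b)] Let $\F$ be admissible near $K'$. There is a channel, acting trivially near $K'$, that takes $\F$ to a family admissible near $K$.
\end{itemize}
\end{prop}
\begin{proof}
We begin with (a). Replace $K$ and $K'$ by thin regular neighbourhoods that agree outside $Z$. These may be perturbed, so we can assume that $K$, $K'$ and $F$ are subcomplexes of one smooth triangulation, with $F$ full. After subdivision, it suffices to treat an elementary collapse. It removes an open $d$-simplex $\tau$ and a free open facet $\varphi$, both lying in an open set on which $\F$ agrees with a model. By Remark \ref{rem:transfer}, we may work with that model.

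\smallskip\noindent\emph{Case 1: $\varphi\not\subset F$.}
Then $\tau\cup\varphi$ is a half-space $\R^d_+$ that misses $F$ and $K'$, and $O$ contains a neighbourhood of all but a compact part of it. Thicken a large half-disc in $\R^d_+$ to a thin test ball. We can arrange that $B\subset O$, that the compact part lies in the interior of $C$, and that the closure of $D$ misses $K$. Discard $O\cap(C\cup D)$, and recover $C$ from $B$ by Lemma \ref{lem:sweep}(a).

\smallskip\noindent\emph{Case 2: $\varphi\subset F$ and $\tau\not\subset F$.}
Up to conjugation, the model is $\ket{Y}$ with $\tau$ on the first sheet. Choose coordinates $(x,y,t)\in\R^{d-1}\times\R^{n-d}\times\R$ on the target, with $Y=\{t>0\}$ and $\varphi=\{y=0,\,t=0\}$. Let $Q$ be the box $\{|x|\leq5,\ |y|\leq1,\ 0\leq t\leq1\}$, taken on both sheets. Rescaling $x$, then $y$, then $t$, we may assume that:
\begin{itemize}
\item the \emph{wall} $Q\cap\{|x|\geq1\}$ lies in the interior of $O$;
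\item $K\cap Q$ is a graph over $(x,t)$ in the first sheet, contained in $\{|y|<1/8\}$.
\end{itemize}
Call \emph{roof} the part of $Q\cap\{t\geq1/3\}$ on the first sheet. The union of $K\setminus Q$, the wall and the roof collapses into $O$ through cells that miss $F$. Indeed, collapse the roof onto its intersection with $\tau$ and the wall, and then collapse $\tau$ starting from its free face $\{|x|<1,\,t=1/3\}$. By Case 1, we may assume that $O$ is a neighbourhood of this union.

Choose a smooth function $0\leq\beta(x,y)\leq1/2$, supported in $\{|x|<5,\,|y|<1\}$ and equal to $1/2$ on $\{|x|\leq4,\,|y|\leq3/4\}$. Using cut-off functions with values in $[0,1]$, set
\begin{align*}
\beta_1&=\chi(x)\,\beta, & \chi&=0\text{ for }|x|\leq2, & \chi&=1\text{ for }|x|\geq5/2,\\
\beta_2&=\kappa(y)\,\beta, & \kappa&=0\text{ for }|y|\leq1/4, & \kappa&=1\text{ for }|y|\geq1/2 .
\end{align*}
With $Y_\gamma=Y\setminus\{0<t\leq\gamma\}$, we get a zigzag of sweeps
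\[
Y\supset Y_{\beta_1}\supset Y_\beta\subset Y_{\beta_2}\subset Y .
\]
We start from a marginal of $\ket{Y}$ and follow the zigzag, acting only in $Q$.
\begin{enumerate}
\item The output sites of the Petz isometry for $Y_{\beta_1}\subset Y$ lie in the wall. Applying its adjoint gives a marginal of $\ket{Y_{\beta_1}}$.
\item Discard the first-sheet sites outside $Y_\beta$ and the second-sheet sites with $|x|<3$. By Lemma \ref{lem:sweep}(c), what remains is a marginal of $\ket{Y_\beta}$.
\item The input sites of the Petz isometry for $Y_\beta\subset Y_{\beta_2}$ lie on the first sheet, in the roof or the wall. Applying it gives a marginal of $\ket{Y_{\beta_2}}$.
\item Discard the second-sheet sites with $|y|>1/8$. By Lemma \ref{lem:sweep}(c), what remains is a marginal of $\ket{Y}$.
\end{enumerate}
In $Q\cap\{|y|\leq1/8\}$ we now hold the whole first sheet, and the second sheet for $t\leq1/2$. Together with the sites outside $Q$, this is a neighbourhood of $K$.

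\smallskip\noindent\emph{Case 3: $\tau\subset F$.}
Choose a point $v\notin F$ close to the barycentre of $\tau$, so that the cone $v\overline{\tau}$ meets $K\cup F$ only in $\overline{\tau}$. First add to $K'$ the cone on the horn $\partial\tau\setminus\varphi$. The horn is collapsible, so this takes only expansions whose free faces contain $v$, which fall under Case 1. Then add the pairs $(v\varphi,\varphi)$ and $(v\tau,\tau)$ by Case 2. This proves (a).

\smallskip
For (b), it is again enough to treat an elementary collapse inside the domain of a model. Choose a smaller closed copy $\tau_0\subset\tau\cup\varphi$ of $\overline{\tau}$, with one facet in $\varphi$, such that $\F$ is admissible near the closure of $K\setminus\tau_0$. The closure $L$ of $\overline{\tau}\setminus\tau_0$ collapses to a point. By (a), applied to $\F$ together with the model, $\F$ agrees with the model near $L$. Now (a), applied to the model and to $\overline{\tau}\searrow L$, provides a channel supported near $\tau_0$. Applied to $\F$, it produces the model near $\tau_0$ and changes nothing elsewhere.
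\end{proof}

Thus an admissible state near $K$ extends uniquely over any regular neighbourhood of $K$, and we use such extensions without comment. In particular, there is exactly one admissible state on a ball. If $\Omega\searrow K$ and $f$ is an orientation-preserving immersion, channels identify $\Sigma(\Omega,f)$ with the germs of admissible states along $K$.

\begin{rem}\label{rem:ordinary}
For an immersion, any two smooth regular neighbourhoods of $K$ are related by sweeps and inverse sweeps. By Lemma \ref{lem:sweep}(a), each step changes the entropy by a conditional entropy of $\rho$ in a test ball. Together with Case 1 above, this is the ordinary isomorphism theorem. It holds for both backgrounds.
\end{rem}

\subsection{The entropy of a plug}\label{ss:plug}

Remark \ref{rem:ordinary} says nothing about the entropy of a region whose boundary crosses a fold. We keep track of entropy by means of conditional entropies based at regular points.

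\begin{defn}
Let $\tau$ be a maximal open simplex of a polyhedron $L$, of dimension $1\leq d\leq n-1$. A \emph{plug} in $\tau$ consists of:
\begin{itemize}
\item a chart $(u,v)\in\R^d\times\R^{n-d}$ around a point of $\tau$, embedded by $f$, in which $L=\{v=0\}$. We call $Q=\{|u|\leq4,\,|v|\leq4\}$ the \emph{zone} and $T=Q\cap\{|v|\leq1\}$ the \emph{tube};
\item a set $W$ with $T\cap\{|u|\leq1/2\}\subset W\subset T\cap\{|u|<1\}$, whose removal cuts $T$ with smoothly rounded corners.
\end{itemize}
A neighbourhood $X\supset T$ of $L$ is \emph{adapted} if it lies in a polyhedral neighbourhood $X_0$ such that $X_0\cap Q=T$ and $X_0\searrow L\cup T$. For $\omega$ admissible near $L$, the \emph{plug entropy} is
\[
h_W(\omega):=S(W\mid X\setminus W)_\omega .
\]
\end{defn}

\begin{lem}\label{lem:plug}
Let $f$ be a fold map and $L'=L\setminus\tau$.
\begin{itemize}
\item[(a)] The plug entropy does not depend on the adapted neighbourhood.
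\item[(b)] If $W$ and $W'$ are plugs in $\tau$ with disjoint charts, then $h_W(\omega)-h_{W'}(\omega)$ is independent of $\omega$.
\item[(c)] If $f$ is an immersion, and $X$, $X'$ are smooth regular neighbourhoods of $L$, $L'$, then $S(\omega_X)-S(\omega_{X'})-h_W(\omega)$ is independent of $\omega$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Adapted neighbourhoods are closed under intersection, so it suffices to compare $X$ with $X_0$. By data processing, it is enough to recover $\omega_{X_0}$ from $\omega_X$ without acting on $W$. First widen the tube near $|u|=3$ by a sweep. The result is a neighbourhood of $L_3=L\cup(T\cap\{|u|\leq3\})$ near the closure of $X_0\setminus L_3$. Then apply Proposition \ref{prop:collapse}(a) to $X_0\searrow L_3$. Its channel only involves sites near that closure.

(b) Let $X$ be a thin neighbourhood adapted to both plugs, and $R=X\setminus WW'$. Expanding $S(WW'\mid R)$ in two ways gives
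\[
h_W-h_{W'}=S(W\mid R)-S(W'\mid R).
\]
By symmetry, it suffices to show that $S(W\mid R)$ is independent of $\omega$. This is the entropy of the plug $W$ for the polyhedron $L$ punctured at $W'$. The punctured polyhedron collapses, away from the zone of $W$, onto the union of $L'$, the disc $\{|u|\leq5,\,v=0\}$ and an arc joining them. So $X\setminus W'$ is adapted for this union too, and by (a) we may replace it by any other adapted neighbourhood $X_1$.

Take a test ball $U$ that misses $L'$, whose core contains the disc and the zone, and whose half-shell $B$ is a thin tube around a piece of the arc. Choose $X_1$ so that $X_1\cap(U\setminus C)=B$. Then $X_1\setminus W\subset X_1$ is a sweep supported in $U$. Hence $S(W\mid X_1\setminus W)=S(W\mid(X_1\cap U)\setminus W)$, which depends only on $\rho$.

(c) By Remark \ref{rem:ordinary}, we may take $X$ adapted and $X'=X\setminus W$. The expression is then zero.
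\end{proof}

\subsection{Moving and creating folds}\label{ss:moves}

A \emph{marking} of $M$ is a finite collection of polyhedra, together with finitely many plugs in them. We fix a marking, a neighbourhood $P$ of its zones, and a metric on $M$. Everything takes place in a fixed compact part of $M$.

\begin{defn}
Two fold maps that agree on $P$ are \emph{equivalent} if, for each polyhedron $L$ of the marking, there is a bijection between their germs of admissible states along $L$. These bijections must be implemented by channels in both directions, commute with restrictions, and preserve the plug entropies.
\end{defn}

Consider a circuit whose gates are partial isometries, with the sites of $f$ as input and the sites of $f'$ as output. We say that it \emph{matches $f$ with $f'$ at range $r$} if:
\begin{itemize}
\item its light cones have diameter less than $r$;
\item for each point $x$, the gates in the light cone of a small neighbourhood of $x$ act isometrically on the $f$-admissible state of the $3r$-ball about $x$, and produce the model of $f'$ near $x$;
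\item the adjoint circuit has the same properties, with $f$ and $f'$ exchanged.
\end{itemize}

\begin{lem}\label{lem:circuit}
There is $r>0$, depending only on the fixed data, with the following property. Two fold maps that agree on $P$ and are matched at range $r$ by a circuit supported outside $P$ are equivalent.
\end{lem}
\begin{proof}
For each $L$, fix regular neighbourhoods $X^-\Subset X\Subset X^+$, and take $r$ small compared with the gaps between them. Given $\omega$ admissible near $L$, extend it over $X^+$ and apply the gates in the light cone of $X$. The resulting state $\omega'$ is admissible for $f'$ on $X$. The adjoint gates in the light cone of $X^-$ act inside $X$ and restore $\omega_{X^-}$. By symmetry and uniqueness of extensions, $\omega\mapsto\omega'$ is a bijection on germs, compatible with restrictions.

For a plug $W$, fix adapted neighbourhoods $X_1\subset X_2$ such that the closure of $X_1\setminus P$ lies in the interior of $X_2$. For small $r$, the state $\omega'_{X_1}$ is obtained from $\omega_{X_2}$ by a channel that does not act on $W$. Data processing and Lemma \ref{lem:plug}(a) give $h_W(\omega')\geq h_W(\omega)$. The adjoint circuit gives the opposite inequality.
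\end{proof}

\begin{prop}\label{prop:homotopy}
Fold maps that are homotopic through fold maps, by a homotopy stationary near the closure of $P$, are equivalent.
\end{prop}
\begin{proof}
Fix a fold map $f$ and a point $x$. Let $f'$ and $f''$ be $C^\infty$-close to $f$, and equal to each other outside a small ball about $x$. We claim that a single small gate matches them.

If $x$ is regular, $f'$ and $f''$ embed a slightly larger ball onto the same set, and the gate just relabels the sites. If $x$ is critical, they cover twice, near $x$, the open sides $Y'$ and $Y''$ of two graphs that agree outside a small set. Then $Y'\cap Y''\subset Y'$ and $Y'\cap Y''\subset Y''$ are one-step sweeps with a common small test ball. Let $V'$ and $V''$ be their Petz isometries, localized by Lemma \ref{lem:sweep}(b). The gate $V''V'^\dagger$ takes $\ket{Y'}$ to $\ket{Y''}$, which proves the claim.

Now let $(f_s)$ be the homotopy. For fixed $s$, cover the compact part of $M$ by finitely many such balls, small enough for Lemma \ref{lem:circuit}. Let $(\chi_i)$ be a subordinate partition of unity. For $s'$ close to $s$, the maps
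\[
f_s+(\chi_1+\dots+\chi_i)(f_{s'}-f_s)
\]
are fold maps, and consecutive ones are equivalent by the claim. We conclude by compactness of $[0,1]$.
\end{proof}

\begin{prop}\label{prop:pleat}
If $f$ is an orientation-preserving immersion and $N$ misses the closure of $P$, then $f$ is equivalent to $f^N$ for $a$ small.
\end{prop}
\begin{proof}
By Proposition \ref{prop:homotopy} we may perturb $N$, so assume that it contains no site for any $k$. The sites of $f^N$ are those of $f$, except that each site in the slab $|t|<a$ occurs three times, the middle copy being conjugated.

Choose a partition of unity $(\chi_\alpha)$ on $N$ with small supports, falling into $n$ classes of pairwise disjoint supports. Take $a$ much smaller than the supports and the gaps within each class. We grow the slab $A=\{|t|<\beta(y)\}$ from $\beta=0$ to $\beta=a$ by adding the functions $a\chi_\alpha$, one class after another.

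Near the support of $\chi_\alpha$, choose a sign for $t$, and put $Y_-=\{t\leq-\beta\}$ and $Y_+=\{t\geq\beta\}$. The gate $G_\alpha$ is the composite of two localized Petz isometries:
\begin{itemize}
\item that of the sweep $\{t<\beta\}\subset\{t<\beta+a\chi_\alpha\}$, acting on the sheet $Y_-A$;
\item that of the sweep $\{t>-\beta\}\subset\{t>-\beta-a\chi_\alpha\}$, acting on the sheet $AY_+$.
\end{itemize}
This defines a circuit of depth $n$, whose range is as small as we please.

To compute its effect, work in a small ball, where $t$ has a consistent sign, and extend $Y_\pm$ arbitrarily to a partition of $S^n\setminus A$. Write $\Pi=V_{Y_-,A}\psi$. By \eqref{eq:compose}, the first isometry takes $\Pi(Y_-,A,Y_+)$ to $\Pi(Y_-,AW,Y_+\setminus W)$, where $W$ is the swept set. By Lemma \ref{lem:sym} we may also write $\Pi=V_{Y_+,A}\psi$, so the second isometry likewise enlarges $A$ at the expense of $Y_-$. In either order, they take the vector $\Pi$ for $\beta$ to the vector $\Pi$ for $\beta+a\chi_\alpha$. The sign chosen to define $G_\alpha$ is therefore immaterial.

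For $\beta=0$ we have $\Pi=\psi$. So the gates in the light cone of a small ball take $\psi$ to a vector $\Pi$ with $\beta=a$ on that ball. By the last assertion of Lemma \ref{lem:sym}, this vector is admissible for $f^N$ there. Conversely, it is the only admissible state on the ball, so the adjoint gates restore $\rho$. Lemma \ref{lem:circuit} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}\label{ss:proof}

We use Gromov's $h$-principle in the following form (\cite{Gro}, \cite[\S7.2]{EM}). Consider an open, diffeomorphism-invariant differential relation on a connected open manifold of dimension at least $2$, and a finite union $P$ of disjoint closed balls. A formal solution that is genuine near $P$ is homotopic, relative to $P$, to a genuine solution. Two genuine solutions that are formally homotopic relative to $P$ are homotopic through genuine solutions, relative to $P$. Here ``relative to $P$'' means stationary near $P$.

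\medskip

Being a fold map is such a relation on $2$-jets. If $df$ has corank at most $1$, its adjugate is non-zero, so $dJf$ is a surjective affine function of the second derivatives. Hence $\theta$ maps the relation onto the bundle of monomorphisms $TM\to\R^{n+1}$ with affine fibres. The hypothesis thus provides a formal homotopy $(\mathsf{F}_s)$ from $f_0^N$ to $f_1$.

Write $\Omega$ as a regular neighbourhood of a polyhedron $K$ of dimension at most $n-1$, in general position with respect to $N$. Let $K_0$ be its set of vertices, and add the other simplices one at a time, $K_j=K_{j-1}\cup\tau_j$. In each $\tau_j\subset K_j$ choose a plug $W_j$ for $f_0$ and a plug $W_j'$ for $f_1$. We take their charts inside pairwise disjoint small closed balls that miss $N$. Let $P$ and $P'$ be the unions of the balls of the $W_j$ and of the $W'_j$.

Choose a function $s\colon M\to[0,1]$ equal to $0$ near $P$ and to $1$ near $P'$. The formal solution $x\mapsto\mathsf{F}_{s(x)}(x)$ is genuine near $P\cup P'$, so it is homotopic, relative to $P\cup P'$, to a fold map $g$. By the $h$-principle again, $g$ is homotopic through fold maps to $f_0^N$ relative to $P$, and to $f_1$ relative to $P'$.

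Propositions \ref{prop:pleat} and \ref{prop:homotopy} show that $f_0$ is equivalent to $g$ for the marking $(K_j,W_j)_j$, and that $g$ is equivalent to $f_1$ for the marking $(K_j,W_j')_j$. Let $\Phi$ be the composite bijection. It is implemented by channels in both directions. By Lemma \ref{lem:plug}(b), applied to $g$, each difference
\[
h_{W_j'}(\Phi\omega)-h_{W_j}(\omega)
\]
is independent of $\omega$.

Near $K_0$, an admissible state for an immersion is a fixed product state, by \textbf{A0}. Summing Lemma \ref{lem:plug}(c) over $j$ therefore gives constants $c$ and $c'$ such that
\[
S(\omega_\Omega)=c+\sum_jh_{W_j}(\omega),\qquad\qquad S\big((\Phi\omega)_\Omega\big)=c'+\sum_jh_{W_j'}(\Phi\omega).
\]
So $\Phi$ preserves entropy differences. If $f_1$ preserves the orientation, $\Phi$ is the required isomorphism. Otherwise, its target is the complex conjugate of $\Sigma(\Omega,f_1)$, and we compose with the unitary of Proposition \ref{prop:conj}.\hfill$\Box$

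\begin{rem}
For $n\leq7$, the hypothesis of Theorem \ref{thm:main} is just $H^3(\Omega;\Z)=0$, since $\pi_i\SO=0$ for $4\leq i\leq6$. The simplest case that we leave open is $S^3\times[0,1]$ in $\R^4$, with two stable framings that differ by a generator of $\pi_3\SO$.
\end{rem}

\section{Applications: the figure-8 and mirror images}\label{sect:app}

Let $n=2$ and let $\Omega$ be an annulus. Cut it into a middle ring $C$ and two boundary rings $R_1$ and $R_2$. Cut each $R_i$ into two arcs $B_i$ and $D_i$, and put $B=B_1B_2$ and $D=D_1D_2$. An extreme point of $\Sigma(\Omega,f)$ is \emph{Abelian} if its quantum dimension is $1$, that is, if $\Delta(B,C,D)=0$ \cite{Shi}. This condition is invariant under deformations of the partition, so we take the $B_i$ short and facing each other.

We use two known facts \cite{SKK,HMS,Shi}. First, for an embedded annulus, $\rho_\Omega$ is an Abelian extreme point. Second, every extreme point of an immersed annulus \emph{factorizes}:
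\begin{equation}\label{eq:factor}
I(R_1:R_2)=0\qquad\text{and}\qquad S(\Omega)+S(C)=S(R_1R_2).
\end{equation}

\begin{cor}
For every reference state, every immersed annulus carries an Abelian extreme point. In particular, the figure-8 annulus does.
\end{cor}
\begin{proof}
We may assume that the immersion $f_1$ lands in $\R^2$. Take $B_i$ to be a plug for the core circle of $R_i$, with $R_i$ adapted. Let $P\subset M$ be a closed disc, embedded by $f_1$, that contains a full segment of the annulus and both zones. Choose an embedding $f_0$ that agrees with $f_1$ near $P$.

Relative to $P$, the monomorphisms $\theta(f_0)$ and $\theta(f_1)$ differ by an element of $\pi_1\SO(3)=\Z/2$. If it is non-zero, pleat $f_0$ along a transverse arc that misses $P$. As in Subsection \ref{ss:proof}, we obtain a homotopy of fold maps relative to $P$. This gives an affine bijection $\Phi\colon\Sigma(\Omega,f_0)\to\Sigma(\Omega,f_1)$ that preserves both plug entropies $S(B_i\mid D_i)$.

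For an extreme point, \eqref{eq:factor} gives
\[
\Delta(B,C,D)=S(B\mid C)-S(B\mid CD)-S(B)+S(B_1\mid D_1)+S(B_2\mid D_2).
\]
The inclusions $C\subset BC$ and $CD\subset BCD$ are sweeps supported in $P$. So the first three terms depend only on the restriction of the immersion to $P$. Hence $\Phi$ preserves $\Delta$ on extreme points, and $\Phi(\rho_\Omega)$ is Abelian.
\end{proof}

Our second application needs no hypothesis on the dimension or on the region.

\begin{cor}
Let $n\geq2$, let $f\colon M\to\R^n$ be an immersion, and let $\mathsf{r}$ be a reflection of $\R^n$. Then $\Sigma(\Omega,f)\cong\Sigma(\Omega,\mathsf{r}\circ f)$.
\end{cor}
\begin{proof}
The stable framings are represented by $(df,0)$ and $(\mathsf{r}\circ df,0)$. They differ by the constant matrix $\mathsf{r}\oplus(-1)\in\SO(n+1)$. Apply Theorem \ref{thm:stable} with $N$ empty.
\end{proof}

\appendix

\section{From the lattice axioms to test balls}\label{app:lattice}

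Tile $\R^2$ by regular hexagons, or $\R^3$ by truncated octahedra, and put one site at the centre of each cell. Let $\mathcal{N}(c)$ be the set of neighbours of a site $c$. Suppose that a state of this lattice satisfies, for every $c$,
\[
\Delta(\mathcal{N}(c),c,\emptyset)=0\qquad\text{and}\qquad\Delta(B,c,D)=0
\]
for all partitions $\mathcal{N}(c)=B\sqcup D$ into non-empty connected sets. Call such partitions \emph{good}. Restrict the state to the ball of radius $k^2$, purify it by one site at $\infty$, and rescale space by $1/k$.

\begin{prop}
The result is a reference state on $\R^n$ in the sense of Definition \ref{defn:ref}.
\end{prop}
\begin{proof}
The points $e/|e|^2$, for $e\in\mathcal{N}(0)$, are the vertices of a convex polytope, namely a hexagon or a tetrakis hexahedron. Its edges join adjacent sites. Let $\ell$ be an affine function taking both signs on these vertices. Then any partition with $\{\ell<0\}\subset B$ and $\{\ell>0\}\subset D$ is good, because every vertex is joined to each of the two extremal faces by an edge path that is strictly monotone for $\ell$.

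Suppose that we add sites to a set one at a time, well inside $U$, and that at each step the neighbours already present form one part of a good partition. By the lattice axiom and the chain rule, the added sites are then independent of $U^c$, conditionally on the initial set within $U$.

For \textbf{A1}, choose a bump function $\beta\geq0$ such that $C\subset\{|x_n|<\beta\}\Subset\mathrm{int}\,U$. Add the sites in the order in which they enter $H_s=U\cap\{x_n<s\beta\}$, for $-1\leq s\leq1$. For $k$ large, every step is good. Otherwise, pass to a subsequence along which the bad partition is constant and the normal to $\partial H_s$ converges; the limiting linear function contradicts the first paragraph. So $I(H_1\setminus H_{-1}:U^c\mid H_{-1})=0$. Since $H_{-1}\subset B$ and $BC\subset H_1$ for the open half-shell $B$, axiom \textbf{A1} follows. The closed half-shell is covered by the symmetry of $\Delta$ in $B$ and $D$.

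For \textbf{A0}, take a round ball inside $C$, of radius independent of $k$, centred at a site nearest to the centre of $C$. Use this site as the origin. It is uncorrelated with $U^c$ by the first lattice axiom. Add the other sites $c$ of the ball by increasing norm. Each step is good, because $|c+e|^2-|c|^2$ has the sign of $2\langle c,e/|e|^2\rangle+1$ and takes both signs. So a small fixed ball concentric with $C$ is uncorrelated with $U^c$. Sweeping it out to $C$ and applying Lemma \ref{lem:sweep}(a), which uses only \textbf{A1}, gives $I(C:U^c)=0$.
\end{proof}

For such a lattice state, Theorem \ref{thm:main} compares the dilated immersions $kf_0$ and $kf_1$ for all large $k$. By the lattice isomorphism theorem \cite{SKK,HMS}, one gets the same information convex sets from microscopic balls and a microscopic thickening.

\section{Complex conjugation}\label{app:conj}

The following is a consequence of the structure of information convex sets found in \cite{SKK,HMS}. We include a proof in our setting.

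\begin{prop}\label{prop:conj}
For every immersion $f$, there is a unitary $\overline{\Hs}_\Omega\to\Hs_\Omega$ that carries the complex conjugate of $\Sigma=\Sigma(\Omega,f)$ onto $\Sigma$.
\end{prop}
\begin{proof}
Assume that $\Sigma$ is non-empty. Cover a slightly shrunken copy of $\Omega$ by the interiors of the cores $C_i$ of small test balls $U_i\subset\Omega$. Let $\F$ be the set of states on $\Omega$ that agree with $\rho$ on each $C_i$. Proposition \ref{prop:collapse} gives a channel $\mathcal{E}$ that maps $\F$ into $\Sigma$ and fixes $\Sigma$ pointwise.

Let $\mathcal{K}\subset\Hs_\Omega$ be the support of an element of $\Sigma$ of maximal rank. By convexity, it supports all of $\Sigma$. Any state supported in $\mathcal{K}$ has its marginal on $U_i$ supported in the support of $\rho_{U_i}$. Vectors in that support are obtained by contracting $\psi$ with a vector on $U_i^c$, so by \textbf{A0} their normalized marginal on $C_i$ is $\rho_{C_i}$. Hence every state on $\mathcal{K}$ belongs to $\F$.

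Thus $\mathcal{E}$ restricts to a channel on $\mathcal{K}$ that has a faithful fixed state, and whose fixed states are exactly $\Sigma$. By the structure theorem for the fixed points of such a channel (\cite{Lin}, \cite[Theorem 6.14]{Wolf}), there are a decomposition $\mathcal{K}=\bigoplus_I\mathcal{V}_I\otimes\mathcal{G}_I$ and states $\sigma_I$ on $\mathcal{G}_I$ such that
\[
\Sigma=\Big\{\bigoplus_Ip_I\,\lambda_I\otimes\sigma_I\Big\},
\]
with $(p_I)$ any probability vector and $\lambda_I$ any state on $\mathcal{V}_I$. This set is invariant under conjugation in a product basis that diagonalizes the $\sigma_I$.
\end{proof}

\end{document}
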